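\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
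\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\slt}{\mathrm{sl}_2}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}[1]{\overline{#1}}

\title{Definability and admissibility of mixed period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker, Brunebarbe, Klingler and Tsimerman showed that admissible mixed period maps are definable, for a definable structure built from the $\slt$-splitting. We prove the converse: a mixed period map from an algebraic variety which is definable in some o-minimal structure is admissible. We then classify the functorial definable structures on mixed Hodge varieties which extend the usual one in the pure case, and show that the $\slt$-structure is the only one for which all admissible period maps are definable.
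\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary}

The aim of this paper is to turn the definability theorem for mixed period maps into an equivalence, and to show that the definable structure in its statement is forced. Period maps of polarized integral variations of pure Hodge structures on algebraic varieties are definable by \cite{bkt}. Bakker, Brunebarbe, Klingler and Tsimerman \cite{bbkt} extended this to variations of mixed Hodge structures which are admissible in the sense of Steenbrink--Zucker \cite{sz} and Kashiwara \cite{kashiwara}.

Admissibility consists of two conditions at infinity: the Hodge filtration has to extend, and the monodromy has to have a relative weight filtration. It is observed in \cite{bbkt} that the non-admissible period map $\exp:\C\to\C^*$ is not definable. But admissibility excludes much more than essential singularities, and it is not a formal consequence of tameness. There are functorial definable structures for which some non-admissible period maps are even semi-algebraic (Remark \ref{rem sharp}). For the structure of \cite{bbkt}, we show that definability detects both conditions.

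That structure is built from one particular real splitting of the weight filtration, the $\slt$-splitting, and \cite[\S1.1]{bbkt} leaves open whether other natural choices would serve equally well. We determine all the functorial choices. They form an infinite-dimensional family, and the definability theorem fails for every member but one.

\subsection{Results}

Let $S$ be a reduced separated algebraic space of finite type over $\C$, with a compactification $\bar S$. Given a variation on $S$, a \emph{test disk} is a holomorphic map $\Delta\to\bar S$ which sends $\Delta^*$ to $S$ and along which the monodromy is unipotent. We write $F(z)$, $z=x+iy$, for the resulting map from the upper half-plane to the period domain $\cM$, and $\fS$ for the strip $\{0\le x\le1,\ y\ge1\}$.

\begin{thm}\label{thm main}
Let $\phi:S\to\Gamma\backslash\cM$ be the period map of a variation of graded-polarized integral mixed Hodge structures, and give $\Gamma\backslash\cM$ the $\R_{\alg}$-definable structure of \cite{bbkt}. The following are equivalent:
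\begin{enumerate}
\item the variation is admissible;
\item $\phi$ is definable in $\R_{\an,\exp}$;
\item $\phi$ is definable in some o-minimal expansion of the real field;
\item along every test disk, the $\slt$-splitting $\Gr^WV\to V$ of $F(z)$ has norm $o(y)$ on $\fS$, in a flat frame.
\end{enumerate}
In (4) one cannot replace $o(y)$ by $O(y)$.
\end{thm}

The implication $(1)\Rightarrow(2)$ is the main theorem of \cite{bbkt}, which we do not reprove. Over a non-reduced base, \cite[\S2.1]{bbt} calls a period map admissible if it is definable and its reduction is admissible. By Theorem \ref{thm main} the second requirement is redundant.

By a \emph{functorial structure} we mean a choice, on every connected graded-polarizable mixed Hodge variety $\Gamma\backslash\cD$, of a definable structure coming from a fundamental set, such that all morphisms are definable (Definition \ref{defn functorial}). A subset of $\cD$ is \emph{small} if finitely many translates of the fundamental set cover it. In \S3 we attach a real splitting $s_\eta$, and with it a definable structure, to every element $\eta$ of a completed free Lie algebra $\ff$. Deligne's $\delta$-splitting is $s_0$, and the $\slt$-splitting is $s_\zeta$ for a certain $\zeta\ne0$.

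\begin{thm}\label{thm classification}
For every functorial structure there is a unique $\eta\in\ff$ with the following property: a subset of a mixed Hodge domain is small if and only if its image in the associated pure domain is small and $s_\eta$ is bounded on it. This gives a bijection between $\ff$ and the set of functorial structures which agree with that of \cite{bkt} on pure Hodge varieties.
\end{thm}

\begin{thm}\label{thm unique}
For every functorial structure with $\eta\neq\zeta$, there is an admissible variation of graded-polarized integral mixed Hodge structures on $\mathbb{P}^1\setminus\{0,1,\infty\}$ whose period map is not definable, even after enlarging the o-minimal structure.
\end{thm}

\begin{cor}
The structure of \cite{bbkt} is the only functorial extension of the structure of \cite{bkt} for which all admissible period maps are definable. In particular the $\delta$-splitting cannot be used in place of the $\slt$-splitting.
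\end{cor}

We do not address whether the structure on pure Hodge varieties is itself unique.

The $\slt$-splitting of an admissible variation is bounded on vertical strips, by Kato--Nakayama--Usui \cite{knu} and Brosnan--Pearlstein \cite[Cor.~2.34]{bp}. The implication $(4)\Rightarrow(1)$ is a converse to their theorem. The closest earlier result of this kind that we know is due to Kaplan--Pearlstein \cite{kp}, who characterize admissible variations with split limit by the extension across the puncture of a complex grading of $W$.

Theorem \ref{thm unique} is a global counterpart of Deligne's characterization of the $\slt$-splitting by nilpotent orbits, and the local part of its proof follows the ideas of Deligne presented in \cite[Part 2]{bp}. The variations it uses come from universal extensions, as in work of Hain \cite{hain}, D'Addezio--Esnault \cite{de} and Jacobsen \cite{jacobsen}. In Theorem \ref{thm classification} the splitting is recovered from the definable structure by Tate's limit argument for canonical heights.

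\subsection{Outline}

In \S2 we discuss small sets. In \S3 we introduce the splittings $s_\eta$ and compute them on extensions of $\R(0)$. In \S4 we state a growth criterion for admissibility and deduce Theorem \ref{thm main} from it. The criterion is proved in \S5. Theorems \ref{thm classification} and \ref{thm unique} are proved in \S6.

\section{Definable quotients}

Fix an o-minimal structure, and let a group $\Gamma$ act by definable homeomorphisms on a locally compact Hausdorff definable space $X$. As in \cite[\S2]{bbkt}, a fundamental set is an open definable set $\Xi$ such that $\Gamma\Xi=X$ and $\gamma\Xi$ meets $\Xi$ for only finitely many $\gamma$. It determines a definable structure on $\Gamma\backslash X$ for which $\Xi\to\Gamma\backslash X$ is definable.

\begin{defn}
A subset of $X$ is \emph{small} if it is covered by finitely many translates of $\Xi$.
\end{defn}

Compact sets are small. If $A$ and $B$ are small, then $\gamma A$ meets $B$ for only finitely many $\gamma$. Two fundamental sets give the same structure exactly when they have the same small sets, and an equivariant definable map which preserves small sets induces a definable map of quotients. In the other direction we have the following.

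\begin{lem}\label{lem small}
Let $Z$ be a definable set and $f:Z\to X$ a continuous map such that $Z\to\Gamma\backslash X$ is definable. Then $f(Z)$ is small.
\end{lem}

\begin{proof}
By definable choice, $Z\to\Gamma\backslash X$ has a definable lift $g:Z\to\Xi$. Only finitely many subgroups occur as stabilizers of points of $\Xi$. By cell decomposition we may therefore assume that $Z$ is connected, that $g$ is continuous, and that all points $g(z)$ have the same stabilizer $I$. The sets $\{z: f(z)=\gamma g(z)\}$, for $\gamma\in\Gamma/I$, are closed and partition $Z$. They form a locally finite family, since $f$ locally takes values in one translate of $\Xi$. Hence one of them is $Z$.
\end{proof}

\section{Background in mixed Hodge theory}

\subsection{Real splittings} (cf. \cite[\S2]{cks}, \cite[\S1]{knu}.)

We regard a splitting of a filtered real vector space $(V,W)$ as a filtered isomorphism $\Gr^WV\to V$ inducing the identity on $\Gr^W$. The splittings form a torsor $\cS$ under $\exp W_{-1}\End(V)$. The \emph{grading} of a splitting is the endomorphism which acts by $k$ on the image of $\Gr^W_k$.

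Let $(V,W,F)$ be a real mixed Hodge structure. By \cite[Prop.~2.20]{cks} we can write $F=e^{i\delta}F_0$ in a unique way, where $(V,W,F_0)$ is split over $\R$ and $\delta$ is a real endomorphism whose Hodge components $\delta^{p,q}$ for $F_0$ vanish unless $p,q<0$. The splitting $s_0(F)\in\cS$ given by $F_0$ is the $\delta$-splitting.

Consider the free complex Lie algebra on symbols $X_{p,q}$, for $p,q<0$, with real structure $\bar{X_{p,q}}=X_{q,p}$. Give $X_{p,q}$ the weight $p+q$, and let $\ff$ be the completion of the real form with respect to the weight. Substituting $\delta^{p,q}$ for $X_{p,q}$ defines a homomorphism
\[\ff\to W_{-2}\End(V),\qquad \eta\mapsto\eta(F).\]

\begin{defn}
For $\eta\in\ff$ we put $s_\eta(F)=e^{\eta(F)}s_0(F)$.
\end{defn}

Like $\delta$, each $s_\eta$ is compatible with morphisms of real mixed Hodge structures, tensor products and duals, and is continuous and semi-algebraic on every mixed period domain. By its construction in \cite[Lemma 6.60]{cks} and \cite[\S1]{knu}, the $\slt$-splitting is $s_\zeta$ for a universal element $\zeta\in\ff$.

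\begin{lem}\label{lem factor}
Let $(V,W,F_0)$ be split over $\R$, and let $\fa\subset W_{-1}\End(V)$ be a real Lie subalgebra which is a mixed Hodge substructure for $F_0$. Let $F=gF_0$ with $g\in\exp\fa_\C$. Then $F=e^\xi e^{i\delta}F_0$ with $\xi,\delta\in\fa$, where $\delta$ has only components of types $p,q<0$. Moreover $\eta(F)\in\fa$ for every $\eta\in\ff$, and
\[X_{p,q}(F)\equiv(\Im\log g)^{p,q}\mod[\fa,\fa]_\C.\]
\end{lem}

\begin{proof}
Let $\fa'\subset\fa$ be the real part of the sum of the components with $p,q<0$. Since the weights are negative, $\fa_\C=\fa\oplus i\fa'\oplus F_0^0\fa_\C$, compatibly with the weight grading. By induction on the weight, $g=e^\xi e^{i\delta}e^\theta$ with $\xi\in\fa$, $\delta\in\fa'$ and $\theta\in F_0^0\fa_\C$. Thus $F=e^\xi e^{i\delta}F_0$ and $X_{p,q}(F)=\Ad(e^\xi)\delta^{p,q}$. Finally $\log g\equiv\xi+i\delta+\theta$ modulo commutators.
\end{proof}

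\subsection{The definable structure attached to a splitting}\label{sect eta}

Let $\cM$ be a graded-polarized mixed period domain, $\Omega$ the period domain of the associated graded, and $\Gamma$ an arithmetic group. Let $\Lambda\subset\Gamma$ be the subgroup acting trivially on $\Gr^W$. It acts properly and cocompactly on $\cS$, so there is a bounded open semi-algebraic set $\Sigma$ with $\Lambda\Sigma=\cS$. Take a fundamental set $\Xi_\Omega\subset\Omega$ for the structure of \cite{bkt}. Since $s_\eta$ is equivariant,
\[\{F\in\cM:\ \Gr^WF\in\Xi_\Omega,\ s_\eta(F)\in\Sigma\}\]
is a semi-algebraic fundamental set. Its small sets are those which have small image in $\Omega$ and on which $s_\eta$ is bounded. We call the resulting structure the \emph{$\eta$-structure}. The $\zeta$-structure is the one defined in \cite[\S3]{bbkt}.

\subsection{The $\slt$-splitting}

We will use the following description of $s_\zeta$ along nilpotent orbits.

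\begin{thm}[Deligne, cf. {\cite[Theorem 2.18, Lemma 2.20]{bp}} and {\cite[3.1.3]{kato}}]\label{thm deligne}
Let $(V,W,N,\hat F)$ be an admissible nilpotent orbit whose limit $(\hat F,M)$ is split over $\R$, with grading $Y$. Then $(V,W,e^{iN}\hat F)$ is a mixed Hodge structure, and the grading $Y'$ of its $\slt$-splitting is an endomorphism of $(V,M,\hat F)$. The decomposition of $N$ into eigenvectors of $\ad Y'$ has the form $N=N_0+\sum_{k\ge2}N_{-k}$. There is an $\slt$-triple with lowering element $N_0$ and neutral element $Y-Y'$, and each $N_{-k}$ with $k\geq2$ is zero or a highest weight vector of weight $k-2$ for this triple.
\end{thm}

The basic pure orbit is $\R a\oplus\R b$, with monodromy logarithm $\sN a=b$, $\sN b=0$, and with $a$ and $b$ of types $(0,0)$ and $(-1,-1)$ in the limit. At $z=i$ it is a Hodge structure of weight $-1$ in which $\omega=a+ib$ has type $(0,-1)$. We write $\Sym^m$ for its symmetric powers. From $a+itb=\frac{1+t}2\omega+\frac{1-t}2\bar\omega$ we obtain
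\begin{equation}\label{eq beta}
u_m:=\int_0^ie^{t\sN}a^m\,dt=i\sum_{j=0}^m\beta_j\,\omega^{m-j}\bar\omega^j,\qquad
\beta_j=\frac1{2^m}\binom mj\int_0^1(1+t)^{m-j}(1-t)^j\,dt>0.
\end{equation}

\subsection{Extensions of $\R(0)$}

Let $H$ be a real mixed Hodge structure with negative weights. For $u\in H_\C$, let $E(u)$ be the extension $\R e_0\oplus H$ of $\R(0)$ by $H$ in which $e_0+u\in F^0$. The splitting $s_\eta$ lifts $1\in\R(0)$ to a real vector $e_0+\pi(u)$. This defines a map $\pi:H_\C\to H_\R$ which is functorial in $H$. Applying functoriality to scalars and to the projections and the sum $H\oplus H\to H$ shows that $\pi$ is $\R$-linear. It vanishes on $F^0$ and is the identity on $H_\R$.

Let $c_{p,q}$ be the coefficient of $X_{p,q}$ in $\eta$. For $p+q<0$ we put
\[\alpha_{p,q}=0\ \text{ if }p\ge0,\qquad\alpha_{p,q}=1\ \text{ if }q\ge0,\qquad\alpha_{p,q}=\tfrac12(1-ic_{p,q})\ \text{ if }p,q<0.\]

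\begin{lem}\label{lem alpha}
If $H$ is pure, then
\begin{equation}\label{eq pi}
\pi(u)^{p,q}=\alpha_{p,q}\,u^{p,q}+(1-\alpha_{p,q})\,(\bar u)^{p,q}.
\end{equation}
For $\eta=\zeta$ we have $\alpha_{-1,q}=2^q$ for all $q\le0$.
\end{lem}

\begin{proof}
Formula \eqref{eq pi} holds on $H_\R$ and on $F^0$. It remains to consider $u=iv$, where $v$ is real and has only components with $p,q<0$. Then the operator $\delta$ of $E(u)$ sends $e_0$ to $v$ and kills $H$. Its Hodge components commute, so $\pi(u)=\sum c_{p,q}v^{p,q}$. This agrees with \eqref{eq pi}.

Now let $\eta=\zeta$ and $q=-1-m$ with $m\ge0$. Extend the orbit $H=\Sym^m(1)$ by a vector $e_0$ of limit type $(0,0)$ with $Ne_0=a^m$. This is an admissible orbit with split limit, and its value at $i$ is $E(u_m)$. By Theorem \ref{thm deligne} the line $\ker Y'$ is stable under $Y$. As $Y$ has negative eigenvalues on $H$, this line is $\R e_0$, so $\pi(u_m)=0$. The vector $\omega^m$ has type $(-1,q)$ in $H$, and its coefficient gives $\alpha_{-1,q}\beta_0=(1-\alpha_{-1,q})\beta_m$. We conclude because $\beta_0=(2^{m+1}-1)\beta_m$.
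\end{proof}

\begin{defn}
We call $\eta$ \emph{nondegenerate} if $\alpha_{-1,q}\ne0$ for all $q\le0$.
\end{defn}

By Lemma \ref{lem alpha}, $\zeta$ is nondegenerate and nonzero.

\section{Variations of mixed Hodge structures and their period maps}

\subsection{Admissibility}

Consider a graded-polarized variation of real mixed Hodge structures $V$ on $\Delta^*$ with unipotent monodromy. We use the same letter for its space of multivalued flat sections, so that $F(z+1)=e^NF(z)$. Put $\tau=e^{2\pi iz}$. The sections of the canonical extension $\bar\cV$ of the flat bundle $\cV$ are the functions $e^{zN}v(\tau)$ with $v:\Delta\to V_\C$ holomorphic. The variation is \emph{pre-admissible} if:
\begin{enumerate}
\item[(i)] the Hodge filtration extends to a filtration of $\bar\cV$ by subbundles, with all $\Gr_F^p\Gr^W_k\bar\cV$ locally free;
\item[(ii)] there is a filtration $M$ with $NM_j\subset M_{j-2}$ which induces on each $\Gr_k^W$ the monodromy filtration centered at $k$.
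\end{enumerate}
A variation on $S$ is admissible if it is pre-admissible along every test disk.

Pure variations are pre-admissible \cite{schmid}. Pre-admissible variations are stable under tensor products, duals, kernels and cokernels. For such a variation, $M$ and the limit filtration $F_\infty$ form a mixed Hodge structure, the $W_k$ are substructures, and $N$ has type $(-1,-1)$. For these facts see \cite[Appendix]{sz} and \cite{kashiwara}.

\subsection{Rescaling}\label{sect rescale}

Let $V$ be pre-admissible. Let $F_\infty=e^{i\delta}\hat F$ be the $\delta$-splitting of the limit, and $Y$ the corresponding real grading of $M$. Then $(V,W,N,\hat F)$ is an orbit as in Theorem \ref{thm deligne}. The operator $Y$ preserves $W$ and $\hat F$, it satisfies $[Y,N]=-2N$, and $Y-k$ is an infinitesimal isometry of $\Gr_k^W$. The following is standard, cf. \cite{cks}.

\begin{lem}\label{lem rescale}
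As $y\to\infty$, the point $y^{Y/2}e^{-xN}F(z)$ tends to $e^{iN}\hat F$ in $\cM$, uniformly in $x$.
\end{lem}

\begin{proof}
Near $\tau=0$ write $F(z)=e^{zN}g(\tau)F_\infty$ with $g$ holomorphic and $g(0)=1$. Then
\[y^{Y/2}e^{-xN}F(z)=e^{iN}\cdot\Ad(y^{Y/2})\big(g(\tau)e^{i\delta}\big)\cdot\hat F.\]
The middle factor tends to $1$, since $g(\tau)-1=O(e^{-2\pi y})$ and $\delta$ has negative weights for $\ad Y$.
\end{proof}

We say that a function on $\fS$ is \emph{moderate} if it is $O(y^A)$ for some $A$. The lemma has two consequences. If $V$ has negative weights, the projection $\pi_z$ attached to $F(z)$ is moderate. If $V$ is pure, the ratio between the Hodge norm and a flat norm is moderate, and so is its inverse.

\subsection{Definable period maps are admissible}

Our local result is the following.

\begin{thm}\label{thm local}
Let $\eta$ be nondegenerate, and let $V$ be a graded-polarized variation of real mixed Hodge structures on $\Delta^*$ with unipotent monodromy. Suppose that $s_\eta(F(z))$ is moderate on $\fS$ and that
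\[\liminf_{y\to\infty}\ \frac{|s_\eta(F(iy))|}{y}=0.\]
Then $V$ is pre-admissible.
\end{thm}

A test disk need not be definable in a given o-minimal structure. We get around this by using algebraic coordinates.

\begin{prop}\label{prop strip}
Suppose that the period map of a variation on $S$ is definable in some o-minimal structure, the target having the structure given by some fundamental set. Then $F(\fS)$ is small for every test disk.
\end{prop}

\begin{proof}
Let $f$ be the test disk, and let $Z$ be a dense smooth affine open subscheme of the Zariski closure of $f(\Delta^*)$ in $S$. Choose a smooth projective compactification $\bar Z$ which has simple normal crossing boundary and maps to $\bar S$. As compact sets are small we may shrink $\Delta$, and then $f$ lifts to $\Delta\to\bar Z$ with $f(\Delta^*)\subset Z$.

Algebraic local coordinates $t_j$ identify a neighborhood of $f(0)$ semi-algebraically with a polydisk, in which $Z=\{t_1\cdots t_r\ne0\}$. The universal cover of this punctured polydisk is tiled by copies of the semi-algebraic sets on which each of $t_1,\dots,t_r$ is confined to a quadrant. By Lemma \ref{lem small}, the lifted period map has small image on every tile. Each $t_j\circ f$ with $j\le r$ is a power of $\tau$ times a unit near $0$, so its argument is bounded on $\fS$ for large $y$. Hence only finitely many tiles are met.
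\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The implication $(1)\Rightarrow(2)$ is \cite[Theorem 1.1]{bbkt}, and $(2)\Rightarrow(3)$ is clear. If (3) holds, then $s_\zeta(F(z))$ is bounded on $\fS$ by Proposition \ref{prop strip}, which gives (4). Since $\zeta$ is nondegenerate, $(4)\Rightarrow(1)$ follows from Theorem \ref{thm local}.

For the last assertion, let $H$ be a constant polarized integral Hodge structure of type $\{(0,-1),(-1,0)\}$, and let $0\ne v\in H_\Z$. Then $z\mapsto E(zv)$ descends to a variation on $\C^*$. Its splitting $e_0+xv+y\pi(iv)$ is $O(y)$ along every test disk. As $N$ vanishes on $\Gr^W$, condition (ii) would force $M=W$. But $Ne_0=v\notin W_{-2}$.
\end{proof}

\begin{remark}\label{rem sharp}
The same proof shows that definable period maps are admissible for the $\eta$-structure whenever $\eta$ is nondegenerate. This condition is also necessary. Suppose that $\alpha_{-1,q}=0$. Then $q\le-2$, because $c_{-1,-1}$ is real. Take a constant polarized integral Hodge structure $H$ of type $\{(-1,q),(q,-1)\}$ and $0\ne v\in H^{-1,q}$. The family $t\mapsto E(tv)$ is a variation on $\mathbb{A}^1$ which violates (i) at infinity. By \eqref{eq pi} we have $\pi(tv)=0$ for all $t$, so its period map is $\R_{\alg}$-definable for the $\eta$-structure.
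\end{remark}

\section{Proof of Theorem \ref{thm local}}

We argue by induction on the number of weights, the pure case being known. The hypotheses pass to subvariations, to quotients, and to tensor products with pure variations.

Let $P$ be the top weight quotient of $V$ and $V'$ the kernel of $V\to P$. By induction $V'$ is pre-admissible, and hence so is $H=\Hom(P,V')$. Let $E\subset\Hom(P,V)$ be the preimage of $\R\cdot\id_P$. Then $V$ is the cokernel of the map $H\otimes P\to(E\otimes P)\oplus V'$ given by the inclusion and minus the evaluation. So it suffices to prove that $E$ is pre-admissible.

We thus have an extension
\[0\to H\to E\to\R(0)\to0,\]
where $H$ is pre-admissible with negative weights. Let $K\subset H$ be the lowest nonzero step of $W$, of weight $-k$. By induction $E/K$ is pre-admissible. Let $e(z)\in E_\R$ be the lift of $1$ given by $s_\eta$. It is moderate, and $\liminf|e(iy)|/y=0$. We verify (i) and (ii) in turn.

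\subsection{Extension of the Hodge filtration}

When $K=\R(1)$, the next lemma says that a periodic holomorphic function is moderate if its real part is. The proof adapts the Borel--Carath\'eodory argument to variable coefficients, using an absorption argument familiar from elliptic regularity. We write $\nabla$ for $\nabla_{\partial/\partial z}$.

\begin{lem}\label{lem BC}
Let $\kappa$ be a holomorphic section of $\cK/F^0$ on $\Delta^*$. If $\pi_z\kappa$ and $\nabla\kappa\in\cK/F^{-1}$ have moderate Hodge norms, then so does $\kappa$.
\end{lem}

\begin{proof}
The three Hodge norms are periodic in $x$. Say the first two are $O(y^A)$ with $A\ge0$. Fix $z_0$ with $y_0=\Im z_0$ large, and use the Hodge norm and the Hodge decomposition at $z_0$. Constants $C$ will not depend on $z_0$.

Pure period maps are Lipschitz for the Poincar\'e metric and an invariant metric on the period domain \cite[\S3]{schmid}. So the disk $|z-z_0|\le2$ is mapped to within $C/y_0$ of $F(z_0)$. Choose a holomorphic local section of the orbit map of the complex group at one point of the domain, and translate it by the real group. On our disk this gives $F(z)=g(z)F(z_0)$ with $g$ holomorphic, $g(z_0)=1$ and $\|g-1\|\le C/y_0$. By Cauchy's estimate, and since \eqref{eq pi} depends smoothly on the Hodge structure, for $|z-z_0|\le1$ we have
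\[\|g'(z)\|\le C/y_0,\qquad\|\pi_zg(z)-\pi_{z_0}\|\le C|z-z_0|/y_0.\]
Write $\kappa=gf$ with $f$ holomorphic and valued in $\bigoplus_{p<0}K^{p,q}$. The Hodge norm $n(z)$ of $\kappa(z)$ at $z$ is then $(1+O(|z-z_0|/y_0))\|f(z)\|$.

Let $0<r\le1$, and let $R$ be the maximum of $n$ on $|z-z_0|\le r$. Since $\nabla\kappa\equiv f'+g'f$ modulo $F^{-1}$ at $z_0$, the components of $f'(z_0)$ with $p\le-2$ have norm at most $C(y_0^A+R/y_0)$.

For the remaining component, note that $\pi_{z_0}f$ is harmonic, and is bounded by $C(y_0^A+rR/y_0)$ on the disk of radius $r$. Its derivative $\partial/\partial z$ at the center is therefore bounded by $C(y_0^A/r+R/y_0)$. By \eqref{eq pi}, the component of type $(-1,1-k)$ of this derivative is $\alpha_{-1,1-k}f'(z_0)^{-1,1-k}$. As $\eta$ is nondegenerate, we get
\[\|f'(z_0)\|\le C(y_0^A/r+R/y_0).\]
After enlarging $C$, the same bound holds for the pointwise Lipschitz constant of $n$ at $z_0$.

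Let $m(y)$ be the maximum of $n$ on $\{1\le\Im z\le y\}$. Integrating along vertical segments, for large $y$ and $0\le t<t'\le1$ we find
\[m(y+t)\le m(y)+\frac{Cy^A}{t'-t}+\frac Cy\,m(y+t').\]
Iterate this inequality along $t_j=1-2^{-j}$, $j\ge1$. If $C/y\le1/4$, the remainder tends to zero because $m(y+1)$ is finite, and so
\[m(y+\tfrac12)\le\sum_{j\ge1}(C/y)^{j-1}\big(m(y)+2^{j+1}Cy^A\big)\le(1+2C/y)\,m(y)+8Cy^A.\]
By induction in steps of $1/2$, it follows that $m(y)=O(y^{A'})$ with $A'=\max(A+1,4C+2)$.
\end{proof}

\begin{prop}\label{prop F}
There is a holomorphic section of $\bar\cE$ which lifts $1$ and lies in $F^0$ over $\Delta^*$. In particular $E$ satisfies (i).
\end{prop}

\begin{proof}
Since $E/K$ is pre-admissible, $\bar\cE$ has a section $e_1$ which lifts $1$ and whose image in $\cE/\cK$ lies in $F^0$. Over $\Delta^*$ there is a unique holomorphic section $\kappa$ of $\cK/F^0$ with $e_1+\kappa\in F^0$.

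Griffiths transversality gives $\nabla\kappa\equiv-\nabla e_1$ modulo $F^{-1}\cH$. Thus $\nabla\kappa$ extends to a section of the subbundle $\bar\cK/F^{-1}$ of $\bar\cH/F^{-1}$, and its Hodge norm is moderate. If $e_0\in E_\R$ is a fixed lift of $1$, then
\[\pi_z\kappa=e(z)-e_0-\pi_z(e_1-e_0),\]
which is moderate by \S\ref{sect rescale} applied to $H$. By Lemma \ref{lem BC}, the coordinates of $\kappa$ in a frame of $\bar\cK/F^0$ are bounded by a power of $\log(1/|\tau|)$. Hence $\kappa$ extends holomorphically to $\Delta$.

Lifting $\kappa$ to $\bar\cK$, we obtain the required section $e_1+\kappa$. Together with $F^p\bar\cH$ it spans an extension of $F^p\cE$ for $p\le0$, while $F^p\cE=F^p\cH$ for $p>0$.
\end{proof}

\subsection{The relative weight filtration}

Let $M$, $F_\infty$, $\hat F$ and $Y$ be the limit data of $H$.

\begin{prop}
There is a lift $e_0\in E_\R$ of $1$ with $Ne_0\in M_{-2}H$.
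\end{prop}

Adding $\R e_0$ to $M_jH$ for $j\ge0$ then gives a filtration as in (ii). So this proposition finishes the proof of Theorem \ref{thm local}.

\begin{proof}
As $E/K$ satisfies (ii), some real lift has $Ne_0\in M_{-2}H+K$. Let $\mu\ge0$ be the least integer for which some real lift satisfies
\begin{equation}\label{eq mu}
Ne_0\in B':=M_{-2}H+M_{\mu-2}K.
\end{equation}
We assume that $\mu\ge1$ and derive a contradiction.

\emph{Step 1: normalization.} Write the section of Proposition \ref{prop F} as $e^{zN}(e_0+h(\tau))$. By adding a section of $F^0\bar\cH$ we may change $h(0)$ by any element of $F^0_\infty$. We claim that we can arrange $h(0)\in M_{\mu-1}H_\C$ while keeping \eqref{eq mu}.

Put $B=M_0H+M_\mu K$. The weights of $K$ and of $H/K$ are negative, so on both of them $N:\Gr^M_j\to\Gr^M_{j-2}$ is injective for $j\ge0$. Hence $N:H/B\to H/B'$ is injective. It is a morphism of mixed Hodge structures of type $(-1,-1)$. Transversality at $\tau=0$ gives $N(e_0+h(0))\in F_\infty^{-1}$, so $Nh(0)\in F_\infty^{-1}+B'_\C$. By strictness $h(0)\in F^0_\infty+B_\C$.

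Now $\Gr^M_\mu K$ is pure of positive weight, so its complexification is the sum of $F^0$ and the real points. We can absorb the real part by adding an element of $M_\mu K_\R$ to $e_0$, which preserves \eqref{eq mu}. As $M_0H\subset M_{\mu-1}H$, the claim follows.

\emph{Step 2: rescaling.} Let $v$ be the component of $Ne_0$ of $Y$-weight $\mu-2$. By \eqref{eq mu}, $v\in K_\R$. Moreover $v\notin NK$. Otherwise $v=Nv'$ with $v'\in K_\R$ of weight $\mu$, and the lift $e_0-v'$ would contradict the minimality of $\mu$.

Extend $Y$ to $E$ by $Ye_0=\mu e_0$. As $y\to\infty$, the operator $y\Ad(y^{Y/2})N$ tends to the operator $\hat N$ which equals $N$ on $H$ and sends $e_0$ to $v$. By Step 1, $y^{(Y-\mu)/2}h(e^{-2\pi y})\to0$. Therefore
\[y^{(Y-\mu)/2}\big(e^{iyN}(e_0+h)-e_0\big)\longrightarrow e^{i\hat N}e_0-e_0=\int_0^ie^{tN}v\,dt=:u\in K_\C.\]
Let $\hat\pi$ be the projection attached to $(H,W,e^{iN}\hat F)$. Since $\pi$ is linear, functorial and continuous in the Hodge filtration, Lemma \ref{lem rescale} gives
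\[y^{(Y-\mu)/2}\big(e(iy)-e_0\big)\longrightarrow\hat\pi(u).\]
Along some sequence we have $e(iy)=o(y)$. So all components of $\hat\pi(u)$ of $Y$-weight at most $\mu-2$ vanish.

\emph{Step 3: a nonzero component.} The Lefschetz decomposition of the split limit of $K$ reads $K=\bigoplus_mP_m\otimes\Sym^m$, where $P_m$ is a real Hodge structure of weight $m-k$. It is compatible with $N$, $Y$ and $\hat F$, hence with $\hat\pi$. Take $m=\mu-2+k$. As $v\notin NK$, the component of $v$ in the $m$th summand is $v_0\otimes a^m$ with $v_0\ne0$. The component of $u$ is then $v_0\otimes u_m$. All $Y$-weights of this summand are at most $\mu-2$, so $\hat\pi(v_0\otimes u_m)=0$ by Step 2.

On the other hand $v_0$ is real of weight $\mu-2\ge-1$, so $v_0^{p,q}\ne0$ for some $(p,q)$ with $q\ge0$. By \eqref{eq beta}, $v_0\otimes u_m$ contains the term $i\beta_m\,v_0^{p,q}\otimes\bar\omega^m$, which is linearly independent of the other terms. Thus the component of $v_0\otimes u_m$ of type $(p-m,q)$ is nonzero. Since $\alpha_{p-m,q}=1$, formula \eqref{eq pi} shows that $\hat\pi(v_0\otimes u_m)\neq0$, a contradiction.
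\end{proof}

\section{Mixed Hodge varieties}

\subsection{Functorial structures} (cf. \cite[\S6]{bbkt}.)

Let $(V,W)$ be a filtered rational vector space with forms $Q_k$ on the $\Gr^W_k$, and let $\cD_V$ be a component of a mixed period domain for these data. Let $\bfG_V$ be the identity component of the group of automorphisms of $(V,W)$ which multiply each $Q_k$ by $t^k$, for a common scalar $t$.

By a \emph{datum} $(\bfG,\cD)$ we mean a connected mixed Hodge datum which embeds in some $(\bfG_V,\cD_V)$. This is the sense in which we understand graded-polarizability. It holds for the Mumford--Tate datum of every graded-polarizable mixed Hodge structure, and it ensures that arithmetic groups act properly. Morphisms of data, and of the mixed Hodge varieties $\Gamma\backslash\cD$, are induced by $\Q$-homomorphisms of the groups. Here $\Gamma$ is an arithmetic subgroup of $\bfG(\Q)^+=\bfG(\Q)\cap\bfG(\R)^+$, where $\bfG(\R)^+$ is the identity component. Note that elements of $\bfG(\Q)^+$ act on $\cD$ by morphisms, through conjugation.

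We write $\bfU$ for the unipotent radical of $\bfG$ and $\cD\to\cD_{\Gr}$ for the morphism to the associated pure datum. We now let $\cS$ be the set of real cocharacters of $\bfG$ lifting the weight cocharacter of $\bfG/\bfU$. It is a $\bfU(\R)$-torsor with rational points, and for $\bfG_V$ it is the space of splittings used so far.

By Lemma \ref{lem factor}, each point of $\cD$ is $e^{i\delta}F_0$ with $F_0\in\cD$ split and $\delta\in\operatorname{Lie}\bfU(\R)$ of types $p,q<0$. Morphisms respect this presentation. So each $s_\eta$ defines maps $\cD\to\cS$ which commute with morphisms, and the construction of \S\ref{sect eta} applies to every $\Gamma\backslash\cD$.

\begin{defn}\label{defn functorial}
Fix an o-minimal structure. A \emph{functorial structure} assigns to every mixed Hodge variety the definable structure given by some fundamental set, in such a way that all morphisms are definable.
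\end{defn}

The structure of \cite{bkt} is functorial for morphisms of pure Hodge varieties. It follows that morphisms preserve the small sets of the $\eta$-structure, which is therefore a functorial structure.

Now fix an arbitrary functorial structure. By Lemma \ref{lem small}, morphisms of mixed Hodge varieties preserve small sets. In particular, if $\Gamma'\subset\Gamma$, the fundamental set $\Xi'$ for $\Gamma'$ is small for $\Gamma$. A set which is small for $\Gamma$ then meets only finitely many translates of $\Xi'$, so it is small for $\Gamma'$. Hence smallness in $\cD$ does not depend on $\Gamma$, and it is preserved by all morphisms of data.

\subsection{The splitting attached to a functorial structure}

\begin{prop}\label{prop tate}
There are continuous $\bfG(\R)^+$-equivariant maps $s:\cD\to\cS$, commuting with morphisms, such that a set $A\subset\cD$ is small if and only if its image in $\cD_{\Gr}$ is small and $s(A)$ is bounded.
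\end{prop}

\begin{proof}
Give $\cS$ a $\bfU(\R)$-invariant Riemannian metric. Let $B\subset\cD_{\Gr}$ be open and small, with preimage $\cD_B$. Choose $\Gamma$ with fundamental set $\Xi$, and put $\Lambda_0=\Gamma\cap\bfU(\Q)$. The image of $\Xi$ in $\cD_{\Gr}$ is small, so the $\gamma$ for which $\gamma\Xi$ meets $\cD_B$ form finitely many cosets of $\Lambda_0$. Hence $\cD_B=\Lambda_0A_0$ for some open small set $A_0$.

\emph{Step 1: an approximate splitting.} Call a map $\lambda:\cD_B\to\cS$ a \emph{gauge} if
\[\{\gamma^{-1}\lambda(\gamma F):\ \gamma\in\Lambda,\ F\in A\}\]
is bounded for every arithmetic subgroup $\Lambda\subset\bfU(\Q)$ and every small $A\subset\cD_B$. It is enough to consider $\Lambda\supset\Lambda_0$, since two arithmetic subgroups of a unipotent group generate an arithmetic subgroup.

To construct a gauge, fix a rational point $w\in\cS$. For each $F$ choose $\gamma_F\in\Lambda_0$ with $F\in\gamma_FA_0$, and put $\lambda(F)=\gamma_Fw$. For $\gamma\in\Lambda$ and $F\in A$, the element $\gamma'=\gamma^{-1}\gamma_{\gamma F}$ of $\Lambda$ satisfies $\gamma'A_0\cap A\ne\varnothing$. There are finitely many such $\gamma'$, because $\Lambda$ is a finite union of cosets $g\Lambda_0$ and each $g^{-1}A$ is small. So $\lambda$ is a gauge.

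Gauges have the following properties.
\begin{enumerate}
\item[(a)] If a morphism $f$ maps $\cD_B$ to $\cD'_{B'}$, and $\lambda,\lambda'$ are gauges on these sets, then $\dist(\lambda'(fF),f\lambda(F))$ is bounded on $\cD_B$.
\item[(b)] For each $\Lambda$, $\dist(\lambda(\gamma F),\gamma\lambda(F))$ is bounded for $\gamma\in\Lambda$ and $F\in\cD_B$.
\item[(c)] The sets $\lambda(\gamma A_0)$, for $\gamma\in\Lambda_0$, have uniformly bounded diameter.
\item[(d)] A set $A\subset\cD_B$ is small if and only if $\lambda(A)$ is bounded.
\end{enumerate}
The first three follow from the definition by writing $F=\gamma_0F'$ with $\gamma_0\in\Lambda_0$ and $F'\in A_0$, and using the invariance of the metric. For (a) one also uses that $f(A_0)$ is small and that $f(\Lambda_0)$ lies in an arithmetic subgroup of $\bfU'(\Q)$. Taking $f=\id$, we see that the gauges are exactly the maps at bounded distance from the one constructed above. Property (d) is clear for that one.

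\emph{Step 2: the limit.} Let $d=w(1/2)\in\bfG(\Q)^+$. It acts trivially on $\cD_{\Gr}$, fixes $w$, and multiplies the weight $-k$ part of $\operatorname{Lie}\bfU$ by $2^k$. So $d^{-j}$ is $C2^{-j}$-Lipschitz on $\cS$ for $j\ge0$. By (a) applied to $f=d$, the limit
\[s(F)=\lim_{j\to\infty}d^{-j}\lambda(d^jF)\]
exists and is at bounded distance from $\lambda$. Thus $s$ is a gauge. It commutes with $d$ and does not depend on $\lambda$.

Let $u\in\bfU(\Q)$. In a faithful representation, rescale a basis of eigenvectors of $w$ so that $u$ is an integral matrix. Then all $u_j=d^jud^{-j}$ with $j\ge0$ are integral, so they lie in one arithmetic group. By (b),
\[\dist(s(uF),us(F))=\dist\big(d^{-j}s(u_jd^jF),\,d^{-j}u_js(d^jF)\big)=O(2^{-j}).\]
Hence $s$ commutes with $\bfU(\Q)$, and so with every $udu^{-1}$. It is therefore independent of $w$.

Given a morphism $f$, construct $s'$ on the target using $f(w)$. Then (a) at the point $d^jF$ gives $\dist(s'(fF),fs(F))=O(2^{-j})$. So $s$ commutes with morphisms. In particular it is independent of $B$, and is defined on all of $\cD$.

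Finally, fix $F$ and $j$. Since $A_0$ is open, for $F'$ near $F$ the points $d^jF$ and $d^jF'$ lie in a common translate of $A_0$. By (c), $\dist(s(F),s(F'))\le C'2^{-j}$ with $C'$ independent of $j$. Thus $s$ is continuous. It commutes with $\bfG(\Q)^+$, which is dense in $\bfG(\R)^+$ by real approximation. The description of small sets follows from (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm classification}]
We show that the splitting $s$ of Proposition \ref{prop tate} is some $s_\eta$. Let $\bfT=\operatorname{Res}_{\Q(i)/\Q}\mathbb{G}_m$, a rational form of the Deligne torus. Let $\ff_n$ be the quotient of $\ff$ by the part of weight $<-n$. Declaring the $X_{p,q}$ to be defined over $\Q(i)$ and of type $(p,q)$ makes $\ff_n$ a rational Lie algebra with an action of $\bfT$. Rational representations of $\bfT$ are polarizable, so $\bfG_n=\exp(\ff_n)\rtimes\bfT$ defines a datum $(\bfG_n,\cD_n)$.

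The subgroup $\bfT$ gives a split point $F_n^\circ\in\cD_n$ and a rational splitting $w_n$. Put $F_n=\exp(i\sum X_{p,q})F_n^\circ$, and write $s(F_n)=e^{\eta_n}w_n$. By functoriality the $\eta_n$ are compatible. They define an element $\eta\in\ff$ with $s(F_n)=s_\eta(F_n)$ for all $n$.

Suppose first that $(\bfG,\cD)$ has a split point $F^\circ$ given by a $\Q$-homomorphism $\bfT\to\bfG$. Every point of $\cD$ is a $\bfG(\R)^+$-translate of some $e^{i\delta}F^\circ$, where $\delta$ lies in the part of $\operatorname{Lie}\bfU(\R)$ of types $p,q<0$. This subspace is defined over $\Q$. If $\delta$ is rational and $n$ is large, then $X_{p,q}\mapsto\delta^{p,q}$ defines a morphism $\cD_n\to\cD$ sending $F_n$ to $e^{i\delta}F^\circ$. So $s=s_\eta$ at this point. By continuity and equivariance, $s=s_\eta$ on $\cD$.

It now suffices to embed every datum in one with such a point. We use the diagonal embedding $\cD_V\to\cD_{V\oplus V}$. The form $Q_k\oplus Q_k$ is an orthogonal sum of planes $\Q(i)$, with forms $c\Re(u\bar v)$ for even $k$ and $c\Im(u\bar v)$ for odd $k$. Letting $z\in\bfT$ act on a plane by $z^p\bar z^q$, with $p+q=k$, gives a Hodge structure which is polarized for exactly one sign of $c$. We need $h^{p,q}$ such planes for each ordered pair $(p,q)$, where $h^{p,q}$ are the Hodge numbers of $V$. For odd $k$ either sign can be arranged, and the period domain is connected. For even $k$ the required signs are exactly those given by the signature of $Q_k$, and rational reflections move the resulting point to any component. A rational splitting of $W$ now gives $F^\circ$.

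For uniqueness, suppose that $s_{\eta'}$ describes the same small sets. The point $F=e^{-\eta_n}F_n$ has $s_\eta(F)=w_n$, so its orbit under the positive powers of $w_n(1/2)$ is small. The orbit of $s_{\eta'}(F)$ is then bounded, which forces $s_{\eta'}(F)=w_n$. Hence $\eta'$ and $\eta$ agree in every $\ff_n$. The last assertion of the theorem follows, because a structure is determined by its small sets and every $\eta$-structure is functorial.
\end{proof}

\subsection{Uniqueness of the $\slt$-structure}

Let $V$ be pre-admissible on $\Delta^*$, and use the notation of \S\ref{sect rescale} and Theorem \ref{thm deligne}. Put $F_1=e^{iN}\hat F$. For $k\ge2$, let
\[\iota_k:\Sym^{k-2}(1)\to\End(V),\qquad\sN^ja^{k-2}\mapsto(\ad N_0)^jN_{-k},\]
and let $\fa$ be the Lie algebra generated by the images of the $\iota_k$.

\begin{lem}\label{lem orbit}
Let $\epsilon\in\ff$.
\begin{enumerate}
\item We have $\epsilon(F_1)\in\fa$. Modulo $[\fa,\fa]_\C$, the element $X_{p,q}(F_1)$ is a positive multiple of $\iota_{-p-q}(\omega^{-q-1}\bar\omega^{-p-1})$.
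\item If $\epsilon(F(iy))$ is bounded as $y\to\infty$, then $\epsilon(F_1)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The filtration $F_0=e^{iN_0}\hat F$ agrees with $F_1$ on $\Gr^W$ and is preserved by $Y'$. So $(V,W,F_0)$ is a split mixed Hodge structure. Each $\iota_k$ respects the limit Hodge filtrations and intertwines $\sN$ with $\ad N_0$. Hence it is a morphism from the fiber of $\Sym^{k-2}(1)$ at $i$ to $(\End(V),F_0)$, and $\fa$ is a substructure.

We have $F_1=g(i)F_0$, where $g(t)=e^{tN}e^{-tN_0}$. Since $g^{-1}g'=e^{t\ad N_0}(N-N_0)$, the element $g(i)$ lies in $\exp\fa_\C$, and $\log g(i)\equiv\sum_k\iota_k(u_{k-2})$ modulo commutators. By \eqref{eq beta}, $\Im u_m=\frac12\sum_j(\beta_j+\beta_{m-j})\omega^{m-j}\bar\omega^j$. So (1) follows from Lemma \ref{lem factor}.

By Lemma \ref{lem rescale}, $\epsilon(F_1)=\lim\Ad(y^{Y/2})\epsilon(F(iy))$. Under the hypothesis of (2), this limit has no component of negative weight for $\ad Y$. But all weights of $\ad Y$ on $\fa$ are negative.
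\end{proof}

We now look for global variations for which $\fa$ is free up to a given weight. Let $S=\mathbb{P}^1\setminus\{0,1,\infty\}$, and let $\mathbb{V}$ be the variation given by the first rational homology of the Legendre family. The group $\pi_1(S)$ is free on loops $\gamma_0,\gamma_1$ around $0$ and $1$, and its image is Zariski dense in $\SL_2$. We choose a rational basis $a,b$ in which $\gamma_0$ acts by $e^{\sN}$. Let $\mathcal{C}$ be the class of $\Q$-local systems on $S$ whose Jordan--H\"older factors are symmetric powers of $\mathbb{V}$. The next lemma is a variant of \cite[Theorem 4.4]{de}, and we follow the argument given there.

\begin{lem}\label{lem universal}
Every $L\in\mathcal{C}$ is a quotient of a local system in $\mathcal{C}$ which underlies an admissible graded-polarizable variation.
\end{lem}

\begin{proof}
Admissible variations are the smooth mixed Hodge modules \cite[Theorem 3.27]{saito}, and $\operatorname{Ext}^2$ vanishes for graded-polarizable mixed Hodge structures. By adjunction for the map from $S$ to a point, it follows that for admissible $V'$ and $V''$, every Hodge class in $H^1(S,\Hom(V',V''))$ is the class of an admissible extension of $V'$ by $V''$.

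We induct on the length of $L$. Choose a sub-local system $P=\Sym^m\mathbb{V}$ of $L$, and a surjection $V'\to L/P$ with $V'\in\mathcal{C}$ admissible. Put $A=H^1(S,\Hom(V',P))$. The identity of $A$ is a Hodge class in $H^1(S,\Hom(V',A^\vee\otimes P))$, so it gives an admissible extension $V$ of $V'$ by $A^\vee\otimes P$. If $c\in A$ is the class of $L\times_{L/P}V'$, then this local system is the pushout of $V$ along $c:A^\vee\to\Q$. Hence $V\oplus P$ surjects onto $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm unique}]
Put $\epsilon=\log(e^\eta e^{-\zeta})\in\ff$. Then $\epsilon\ne0$ and $s_\eta(F)=e^{\epsilon(F)}s_\zeta(F)$. Let $\ell$ be the least bracket length occurring in $\epsilon$. Choose $n$ such that the part of $\epsilon$ of length $\ell$ is nonzero in $\ff_n$.

\emph{Step 1: the variation.} Take the free rational Lie algebra on $\bigoplus_{k=2}^n\Sym^{k-2}$, with the $k$th summand in weight $-k$. Let $\fe$ be its quotient by the part of weight $<-n$, and put $v_k=a^{k-2}\in\fe$. Lift the monodromy of $\mathbb{V}$ to the group $\mathbf{P}=\exp(\fe)\rtimes\SL_2$ by sending $\gamma_0$ to $\exp(\sN+\sum_kv_k)$ and leaving the image of $\gamma_1$ unchanged. A faithful representation of $\mathbf{P}$ gives a local system $L\in\mathcal{C}$.

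Let $V\to L$ be as in Lemma \ref{lem universal}. We may assume that $\mathbb{V}$ is a summand of $V$. The monodromy group of $V$ is finitely generated and block triangular with integral diagonal blocks, so it preserves a lattice. Thus $V$ is an admissible graded-polarized integral variation, and its monodromy at $0$ is unipotent.

Let $\mathbf{M}$ be the Zariski closure of the monodromy group of $V$, and $\fm$ its real Lie algebra. By Deligne's semisimplicity theorem, $\Gr^WV$ is a sum of symmetric powers of $\mathbb{V}$ as a local system. So $\mathbf{M}$ is an extension of $\SL_2$ by a unipotent group with Lie algebra $W_{-1}\fm$. In particular $\mathbf{M}(\R)$ is connected, and the period map of $V$ takes values in a mixed Hodge variety $\Gamma\backslash\cD_V$. The action on $L$ gives a homomorphism
\[\psi:\fm\to\fe_\R\rtimes\slt,\qquad\psi(N)=\sN+\textstyle\sum_kv_k,\]
compatible with the projections to $\slt$. Here $N$ is the logarithm of the monodromy at $0$, and from now on we work on a punctured disk around $0$.

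\emph{Step 2: the components of $N$.} By Andr\'e's theorem \cite[Theorem 1]{andre}, the connected monodromy group of an admissible integral variation is normal in the generic Mumford--Tate group. So $\fm$ is a subvariation of $\End(V)$. Its $\slt$-splitting is bounded on $\fS$, since that of $V$ is \cite[Cor.~2.34]{bp}. Hence $\fm$ is pre-admissible by Theorem \ref{thm local}, and by functoriality it is stable under $\ad Y$ and $\ad Y'$.

It follows that $\fm=\fm_0\oplus W_{-1}\fm$, where $\fm_0\cong\slt$ is the centralizer of $Y'$. We also have $0\ne N_0\in\fm_0$ and $\fa\subset W_{-1}\fm$. The operator $Y-Y'$ normalizes $\fm_0$, so it acts on $\fm_0$ as some element $Y_0\in\fm_0$. Then $[Y_0,N_0]=-2N_0$, so $N_0$ and $Y_0$ belong to an $\slt$-triple spanning $\fm_0$. Now $Y_0$ and $Y-Y'$ commute, and both grade the monodromy filtration of $N_0$ on $V$. So they are equal, and $\fm_0$ is spanned by the triple of Theorem \ref{thm deligne}.

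By the conjugacy of Levi subalgebras, after conjugating $\psi$ by an element of $\exp\fe_\R$ we may assume that $\psi(\fm_0)=\slt$. Then $\psi(N_0)=\sN$, and
\[\sum_{k\geq2}\psi(N_{-k})\equiv\sum_{k=2}^nv_k\mod[\sN,\fe_\R]+[\fe_\R,\fe_\R].\]
In the abelianization $\bigoplus\Sym^{k-2}$ of $\fe_\R$, the element $\psi(N_{-k})$ is zero or a highest weight vector of weight $k-2$. So it is a multiple of $v_k$ for $k\le n$, and it vanishes for $k>n$. The congruence shows that the multiple is $1$.

\emph{Step 3: conclusion.} By Step 2 and Lemma \ref{lem orbit}(1), modulo commutators $\psi(X_{p,q}(F_1))$ is a nonzero multiple of $\omega^{-q-1}\bar\omega^{-p-1}$ if $p+q\ge-n$, and is zero otherwise. These multiples form a basis of the space of generators of $\fe_\C$. Substituting them for the $X_{p,q}$ therefore defines an isomorphism $\ff_{n,\C}\to\fe_\C$ which preserves bracket length. The part of $\psi(\epsilon(F_1))$ of length $\ell$ is the image under this isomorphism of the part of $\epsilon$ of length $\ell$. So $\epsilon(F_1)\ne0$.

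By Lemma \ref{lem orbit}(2), $\epsilon(F(iy))$ is unbounded. Since $s_\zeta(F(iy))$ is bounded, $s_\eta(F(iy))$ is unbounded. Thus $F(\fS)$ is not small, by Theorem \ref{thm classification}. By Proposition \ref{prop strip}, the period map of $V$ is not definable.
\end{proof}

\end{document}
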